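\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\AA{\mathbb A}\def\PP{\mathbb P}\def\NN{\mathbb N}\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\DD{\mathbb D}\def\GG{\mathbb G}\def\cO{\mathcal O}\def\cW{\mathcal W}
\def\cF{\mathcal F}\def\fm{\mathfrak m}\def\ft{\mathfrak t}\def\fd{\mathfrak d}
\def\bv{\mathbf v}\def\bw{\mathbf w}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\sw}{sw}

\begin{document}

\title[The strong duality of total masses]{Mass formulas and quotient singularities:\\ the strong duality}
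\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wood and Yasuda attached two total masses to a representation of a finite group over the integers of a local field. They showed that an equivariant simultaneous resolution of the quotient implies a weak duality between these masses. We prove that it implies their strong duality. Over $\FF_q((t))$, for representations defined over $\FF_q$ and having finite masses, we prove the strong duality unconditionally in dimension at most four, for all groups with cyclic Sylow $p$-subgroups, for permutation representations of groups with abelian Sylow $p$-subgroups, and for symmetric products. In characteristic zero we determine when it holds for all multiples of a residually faithful representation. We also show that the case left open contains the functional equation for Igusa's integrals of arbitrary forms.
\end{abstract}

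\maketitle

\section{Introduction}

Wood and Yasuda \cite{WY} showed that a suitable resolution of a quotient singularity forces a duality between two weighted counts of local Galois representations. This paper strengthens the conclusion of their theorem, and dispenses with the resolution for large classes of representations.

Let $K$ be a local field with residue field $k=\FF_q$ of characteristic $p$. Let $K_r$ be its unramified extension of degree $r$, and put $Q=q^r$. A faithful representation $\tau:\Gamma\to\GL_d(\cO_K)$ of a finite group assigns rational numbers $\bv(\rho)$ and $\bw(\rho)$ to each continuous homomorphism $\rho:G_{K_r}\to\Gamma$. The \emph{total masses} are the following functions of $r$:
\[
M_\bv=\frac1{\sharp\Gamma}\sum_\rho Q^{-\bv(\rho)},\qquad
M_\bw=\frac1{\sharp\Gamma}\sum_\rho Q^{\bw(\rho)}.
\]
Write $\DD$ for the substitution $r\mapsto-r$, which makes sense for \emph{admissible} functions. The \emph{strong duality} is the equality
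\begin{equation}\label{strong}
\DD M_\bv=M_\bw.
\end{equation}
Its prototype is twice the standard representation of $S_n$, where $M_\bv$ is given by Bhargava's formula \cite{Bha}. It implies the \emph{weak duality}
\begin{equation}\label{weak}
Q^dM_\bv-M_\bw=Q^d\,\DD M_\bw-\DD M_\bv.
\end{equation}

The main result of Wood and Yasuda \cite[Proposition 3.13 and Section 4.3]{WY} derives \eqref{weak} from an \emph{ESWL resolution} of $X^*$, the quotient $\AA^d_{\cO_K}/\Gamma$ with its zero section removed. Call $\tau$ \emph{constant} if $K=k((t))$ and $\tau$ is defined over $k$. They asked whether both dualities hold for all constant representations with finite masses \cite[Questions 4.7 and 4.8]{WY}; see also \cite[Section 6]{Yopen}. They also asked whether the strong duality has a geometric explanation.

The strong duality is verified in \cite{WY} for tame groups, for the formulas of Bhargava and Kedlaya, and for constant representations of $\ZZ/2\ZZ$. For constant representations, the weak duality and explicit masses for $\ZZ/p\ZZ$ are due to Yasuda \cite{Ycyc}. The computation was extended to $\ZZ/p^n\ZZ$ by Tanno and Yasuda \cite{TaY}, and to $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$ by Tavernier and Yasuda \cite{TvY}. In characteristic zero, the weak duality can fail even for permutation representations \cite{WYnotes}.

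Our first result is that \emph{an ESWL resolution implies the strong duality}, over every local field and whenever the masses are finite (Theorem \ref{thm:res}). Geometrically, the weak duality is the Poincar\'e duality of the quotient stack of the resolution by $\GG_m$, and the strong duality includes the twisted sectors of that stack. As a consequence, the questions of Wood and Yasuda have positive answers for $d\le4$ (Corollary \ref{cor:four}).

Our second result uses no resolution and has no restriction on $d$. The strong duality holds for a constant representation with finite masses \emph{if the Sylow $p$-subgroups of $\Gamma$ are cyclic}, and also \emph{if they are abelian and $\tau$ is a permutation representation}. Theorem \ref{thm:sylow} contains both statements. The strong duality also passes from $\Gamma$ to $\Gamma\wr S_n$ (Proposition \ref{prop:wreath}).

Characteristic zero behaves in the opposite way. If $\tau$ is faithful modulo the maximal ideal, then either duality holds for infinitely many multiples of $\tau$ \emph{if and only if} $p\nmid\sharp\Gamma$ (Theorem \ref{thm:zero}).

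We do not prove the strong duality for all constant representations. Theorem \ref{thm:igusa} explains the difficulty: the case of elementary abelian groups already contains the Denef--Meuser functional equation, at all large integers, for every form in characteristic $p$. Conversely, log resolutions would give the general case, by Corollary \ref{cor:four}. The report \cite{Rep} sketches resolution for $p$ large relative to the dimension, whereas a constant wild representation has finite masses only if $p\le d(d-1)/2$ \cite{Ycyc}. That report also mentions an anonymous formal proof of resolution in all characteristics. We have not examined it, and nothing here depends on it.

Section \ref{sec:adm} introduces admissible functions and a reciprocity law, and Section \ref{sec:mass} collects the properties of total masses that we need. Sections \ref{sec:res} and \ref{sec:sylow} prove the two main theorems. Section \ref{sec:ex} treats three families of examples, and Section \ref{sec:end} lists what remains open.

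\subsection{Convention and notation}
We write $\NN$ for the positive integers, $\pi$ for a uniformizer of $K$, and $k_r$ for the residue field of $K_r$. When $r$ is fixed, $\cO$ means $\cO_{K_r}$ and has measure one. We normalize $\ord\pi=1$ and $|x|=Q^{-\ord x}$. The integer ring of $K^{\mathrm{sep}}$ is $\bar\cO$, with maximal ideal $\bar\fm$. ``Finite masses'' means finite for every $r$. The assertion that a duality holds includes the admissibility of both masses. Numbering in \cite{WY} refers to the arXiv version.

\section{Admissible functions and reciprocity}\label{sec:adm}

We enlarge the class of \cite[Definition 2.1]{WY} by allowing more coefficients and denominators.

\begin{defn}
A function $f:\NN\to\CC$ is \emph{admissible} if
\[
f(r)=\frac{\sum_in_i\alpha_i^r}{h(q^r)},
\]
where the sum is finite, $n_i\in\CC$, $\alpha_i\in\CC^\times$, and $h$ is a Laurent polynomial in a root of $Q$ with no zero in $\RR_{>0}\setminus\{1\}$. Its \emph{dual} $\DD f$ is obtained by replacing $r$ with $-r$.
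\end{defn}

An exponential sum that vanishes on $\NN$ vanishes on $\ZZ$. Hence $\DD$ is a well-defined ring involution. Periodic functions are admissible. In our positive results, $h$ is always a product of factors $Q^c-1$.

Let $X=(X_1,\dots,X_n)$. We consider power series in $X$ that are polynomials in $X$ and rational powers of $Q$, divided by products of factors $1-Q^bX^a$ with $0\ne a\in\ZZ_{\ge0}^n$. Two such series $\cF,\cF'$ are \emph{reciprocal} if $\cF(Q^{-1},X^{-1})=\cF'(Q,X)$ as rational functions. Stanley's theorem \cite{Sta} says that, for a rational polyhedral cone $C\subset\RR_{\ge0}^n$ with relative interior $C^\circ$, the series
\[
\sum_{a\in C^\circ\cap\ZZ^n}X^a\quad\text{and}\quad(-1)^{\dim C}\sum_{a\in C\cap\ZZ^n}X^a
\]
are reciprocal. Call a function $\ZZ^n\to\QQ$ \emph{quasi-linear} if it is the sum of a linear form and a periodic function.

\begin{lem}\label{lem:twist}
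If $\sum N(a)X^a$ and $\sum N'(a)X^a$ are reciprocal and $\Phi$ is quasi-linear, then $\sum N(a)Q^{\Phi(a)}X^a$ and $\sum N'(a)Q^{-\Phi(-a)}X^a$ are reciprocal.
\end{lem}

\begin{proof}
Call the given series $\cF$ and $\cF'$. Finite Fourier expansion gives $Q^{\Phi(a)}=Q^{l\cdot a}\sum_\xi\gamma_\xi(Q)\xi^a$, where $\xi$ runs over tuples of roots of unity. The new series are
\[
\sum_\xi\gamma_\xi(Q)\,\cF(Q,\xi Q^lX)\quad\text{and}\quad\sum_\xi\gamma_\xi(Q^{-1})\,\cF'(Q,\xi^{-1}Q^lX),
\]
and inverting $Q$ and $X$ exchanges them term by term.
\end{proof}

Let $x_1,\dots,x_M$ be linear forms on $\ZZ^n$, each a coordinate divided by a positive integer. For each $J\subset\{1,\dots,M\}$, let $c_J:\ZZ\to\ZZ$ be periodic with $c_J(0)=0$, and suppose $c_{\{1,\dots,M\}}=0$. For $a\in\ZZ^n_{\ge0}$ put
\[
\lambda(a)=\sum_{j\ge1}c_{\{s\mid x_s(a)<j\}}(j),\qquad
\lambda'(a)=\sum_{j\ge1}c_{\{s\mid x_s(a)<j\}}(-j).
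\]

\begin{lem}\label{lem:recip}
The series $\prod_i(1-X_i)\sum_aQ^{\lambda(a)}X^a$ and $\prod_i(1-X_i)\sum_aQ^{\lambda'(a)}X^a$ are reciprocal.
\end{lem}

\begin{proof}
The hyperplanes $x_s=x_{s'}$ cut the orthant and its faces into a fan. For a cone $C$ of this fan, renumber so that $0=x_0\le x_1\le\dots\le x_M$ on $C$. Choose functions $S_s$ on $\RR$ with $S_s(x)-S_s(y)=\sum_{y<j\le x}c_{\{1,\dots,s\}}(j)$ for $y\le x$. Then
\[
\lambda_C(a)=\sum_{s=0}^{M-1}\bigl(S_s(x_{s+1}(a))-S_s(x_s(a))\bigr)
\]
is quasi-linear on $\ZZ^n$ and equals $\lambda$ on $C$. For $a\in C$ we have
\[
-\lambda_C(-a)=\sum_{j\ge1}c_{\{s\mid x_s(a)\le j\}}(-j).
\]
This is independent of $C$, and equals $\lambda'(a-(1,\dots,1))$ if all $a_i$ are positive.

The sum $\sum_{C\ni a}(-1)^{\dim C}$ is the compactly supported Euler characteristic of the tangent cone of the orthant at $a$. It is $(-1)^n$ if all $a_i$ are positive, and $0$ otherwise. Apply Stanley's theorem and Lemma \ref{lem:twist} to each cone and add. We find that $\sum Q^{\lambda(a)}X^a$ and $(-1)^nX_1\cdots X_n\sum Q^{\lambda'(a)}X^a$ are reciprocal, which gives the assertion.
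\end{proof}

\section{Total masses of local Galois representations}\label{sec:mass}

\subsection{Total masses}
Let $V=\cO_K^d$ be the module of points on which $\tau$ acts. For constant $\tau$ we also write $V$ for $k^d$. Given $\rho:G_{K_r}\to\Gamma$, let $G_{K_r}$ act diagonally and put
\[
\Xi=(V\otimes\bar\cO)^{G_{K_r}},\qquad\Xi^+=(V\otimes\bar\fm)^{G_{K_r}}.
\]
These are free $\cO$-modules of rank $d$. If $e_1,\dots,e_d\in\bar\cO^d$ is a basis of $\Xi$, then
\[
\bv(\rho)=\ord\det(e_1,\dots,e_d),\qquad\bw(\rho)=d-\dim_{k_r}(\Xi/\Xi^+)-\bv(\rho).
\]
By Galois descent, $\dim\Xi/\Xi^+$ is the rank of $(e_1,\dots,e_d)$ modulo $\bar\fm$. So these are the functions of \cite[Section 4.1]{WY}, where $\tau$ denotes the action on linear forms. They are additive in $\tau$ and depend only on the restriction of $\rho$ to inertia. Since $-\bv\le\bw\le d-\bv$, the two masses are finite simultaneously. The definitions and the next lemma also apply over $\bar k((t))$.

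\begin{lem}\label{lem:vw}
\begin{enumerate}
\item If $\tau$ is constant and $I$ is the image of inertia, then $\bv+\bw=\codim V^I$.
\item Let $E/K_r$ be separable of degree $n$, residue degree $f$ and discriminant exponent $\fd$. If the Galois module $V$ is induced from a $G_E$-module $V'$ of rank $m$, then
\[
\bv=f\bv_E(V')+m\fd/2,\qquad\bw=f\bw_E(V')+m(n-f)-m\fd/2,
\]
where $\bv_E$ and $\bw_E$ use the normalized valuation of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion $\bar k\subset\bar\cO$ splits the reduction map. Hence $\Xi/\Xi^+=(V\otimes\bar k)^{G_{K_r}}$, which has dimension $\dim V^I$. This proves (1).

In (2), $\Xi$ and $\Xi^+$ are the corresponding modules for $V'$. If $(\omega_i)$ is a basis of $\cO_E$ and $(e_j)$ is an $\cO_E$-basis of $\Xi$, then $(\omega_ie_j)$ has determinant $\det(\iota\omega_i)^m\prod_\iota\iota\det(e_j)$ up to a unit. Here $\iota$ runs over representatives of $G_{K_r}/G_E$. Both formulas follow.
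\end{proof}

With $\Delta=M_\bv-\DD M_\bw$, the strong duality reads $\Delta=0$ and the weak duality reads
\begin{equation}\label{delta}
Q^d\Delta=-\DD\Delta.
\end{equation}
A trivial summand changes $d$ but not $\Delta$. Thus the strong duality for $\tau$ is equivalent to the weak duality for both $\tau$ and $\tau\oplus1$. In particular, Questions 4.7 and 4.8 of \cite{WY} are equivalent.

\subsection{The wild McKay correspondence}
Put $N=\sharp\Gamma$ and $X=\AA^d_{\cO_K}/\Gamma$. The invariant form $\omega=(dx_1\wedge\dots\wedge dx_d)^{\otimes N}$ is a rational pluricanonical form on $X$. It defines a measure $|\omega|^{1/N}$ on $X(K_r)$, for which proper subvarieties are null sets.

For $y\in X^*(\bar K)$, let $\nu(y)=\min_i\ord x_i$, where $x\in\bar K^d$ is any lift of $y$. Almost everywhere on $X^*(K_r)$ we have $\nu\in\frac1N\ZZ$. Let $\Omega(\alpha)$ be the measure of the set $\nu=\alpha$. We use Yasuda's theorem \cite{Yp} in the form
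\begin{equation}\label{mckay}
M_\bv=\sum_{\alpha\ge0}\Omega(\alpha),\qquad M_\bw=Q^d\sum_{\alpha>0}\Omega(\alpha).
\end{equation}

We recall the reason, which needs no hypothesis on reflections. A point of $X(K_r)$ outside the branch locus has $N$ lifts. Each lift lies in $\Xi\otimes K_r$ for exactly one $\rho$. So the map $\bigsqcup_\rho\Xi\otimes K_r\to X(K_r)$ is \'etale and $N$-to-one outside null sets. The pulled-back measure gives $\Xi$ volume $Q^{-\bv}$ and $\Xi^+$ volume $Q^{\bw-d}$.

\section{Resolutions and the strong duality}\label{sec:res}

\subsection{Equivariant simultaneous resolutions}
Scalar multiplication induces an action of $\GG_m$ on $X^*$.

\begin{defn}
An \emph{ESWL resolution} of $X^*$ is a $\GG_m$-equivariant proper birational morphism $f:Y\to X^*$ such that $Y$ is smooth over $\cO_K$ and
\[
\tfrac1N\operatorname{div}(f^*\omega)=\sum_jc_jC_j,
\]
where $\sum C_j$ is a simple normal crossing divisor relative to $\cO_K$.
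\end{defn}

If $\AA^d_{\cO_K}\to X$ is \'etale in codimension one, this divisor is $K_{Y/X}$ and we recover the definition of \cite{WY}. In that case no vertical component can occur: $Y_k$ is smooth and connected, hence irreducible, and it is not exceptional.

\begin{thm}\label{thm:res}
Let $K$ be any local field and $\tau$ a faithful representation with finite masses. If $X^*$ has an ESWL resolution, then for every $\alpha\in\frac1N\ZZ$ the function $\Omega(\alpha)$ is admissible and
\begin{equation}\label{shell}
\DD\,\Omega(\alpha)=-Q^d\,\Omega(-\alpha).
\end{equation}
Consequently the strong duality holds.
\end{thm}

The proof combines the twisted arcs of Denef and Loeser \cite{DL} with Batyrev's rearrangement \cite{Bat}, which is also used in \cite{WY}.

\begin{proof}
\emph{Step 1: twisted points.} Write $\alpha=a/N$. Let $\cO'=\cO[s]/(s^N-\pi)$, with fraction field $K'$. The group scheme $\mu_N$ acts on $\Spec\cO'$ by scaling $s$. Let it act on $Y$ through $\xi\mapsto\xi^{-a}\in\GG_m$.

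Since $f$ is proper, a point $y\in Y(K_r)$ has $\nu(f(y))=\alpha$ exactly when $s^{-a}y\in Y(\cO')$. By descent along the $\mu_N$-torsor $\Spec K'\to\Spec K_r$, the points $s^{-a}y$ so obtained are exactly the equivariant morphisms $\Spec\cO'\to Y$. Each reduces to a $k_r$-point $z$ of the fixed scheme $Y_k^{\mu_N}$.

Fix such a $z$. The completed local ring of $Y_\cO$ at $z$ is $\ZZ/N\ZZ$-graded. Each $C_j$ is stable under $\GG_m$, because $\omega$ is semi-invariant and $\GG_m$ is connected. We can therefore choose homogeneous coordinates $y_1,\dots,y_d$ over $\cO$ such that each $C_j$ through $z$ is a coordinate hyperplane. Let $b_i\in\{1,\dots,N\}$ be the degree of $y_i$ and put $\epsilon_i=b_i/N$. Let $c'_i$ be the coefficient of the hyperplane $y_i=0$, possibly zero.

The equivariant morphisms reducing to $z$ are given by $y_i=s^{b_i}\eta_i$ with $\eta\in\cO^d$. Translating this family by $s^a$ gives a $\mu_N$-invariant morphism $\Spec K'\langle\eta\rangle\to Y$, where $K'\langle\eta\rangle$ is the Tate algebra. It descends to $K_r\langle\eta\rangle$, so it is a $K_r$-analytic parametrization of the corresponding points of $Y(K_r)$. The pullback of $\omega$ can be computed over $K'$, where $s^a$ multiplies $\omega$ by $s^{adN}$. These points therefore have measure
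\begin{equation}\label{local}
Q^{-d\alpha}\prod_{i=1}^d\phi(c'_i,\epsilon_i),\qquad\phi(c,\epsilon)=Q^{-(1+c)\epsilon}\int_\cO|\eta|^c\,d\eta.
\end{equation}
Taking $\alpha=0$, finiteness of the masses shows that $c_j>-1$ whenever $C_j$ meets $Y_k$. For $c>-1$,
\begin{equation}\label{phi}
\phi(c,\epsilon)=\frac{(1-Q^{-1})Q^{-(1+c)\epsilon}}{1-Q^{-1-c}},\qquad\DD\phi(c,\epsilon)=Q\,\phi(c,1-\epsilon).
\end{equation}

\emph{Step 2: summation.} Near $z$, the fixed scheme is cut out in $Y_k$ by the $y_i$ with $\epsilon_i\ne1$. Thus each connected component $Z$ of it is smooth, say of dimension $d_Z$. The $d-d_Z$ pairs $(c'_i,\epsilon_i)$ with $\epsilon_i\ne1$ are constant along $Z$. The $C_j$ not containing $Z$ cut out a simple normal crossing divisor on $Z$. Write
\[
\phi(c,1)=Q^{-1}(1+\psi(c)),\qquad\psi(c)=\frac{Q-Q^{1+c}}{Q^{1+c}-1},
\]
so that $\psi(0)=0$ and $\DD\psi(c)=Q^{-1}\psi(c)$. Summing \eqref{local} over $z$ gives
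\begin{equation}\label{global}
\begin{gathered}
\Omega(\alpha)=Q^{-d\alpha}\sum_ZQ^{-d_Z}S_Z\prod_{\epsilon_i\ne1}\phi(c'_i,\epsilon_i),\\
S_Z=\sum_J\sharp Z_J(k_r)\prod_{j\in J}\psi(c_j).
\end{gathered}
\end{equation}
Here $J$ runs over the subsets of $\{j\mid Z\not\subset C_j\}$, and $Z_J=Z\cap\bigcap_{j\in J}C_j$.

\emph{Step 3: duality.} The stack $[Z_J/\GG_m]$ is smooth of pure dimension $d_Z-\sharp J-1$. It is proper and representable over $[X_k^*/\GG_m]$, hence proper over $k$ with finite diagonal. Its weighted number of $k_r$-points is $\sharp Z_J(k_r)/(Q-1)$.

For a smooth proper stack of pure dimension $n$ with finite diagonal, the point count is admissible, and $\DD$ multiplies it by $Q^{-n}$. This follows from the trace formula and Poincar\'e duality; see \cite{Sun} and \cite[Proposition 3.9]{WY}. Hence
\[
\DD\,\sharp Z_J(k_r)=-Q^{\sharp J-d_Z}\sharp Z_J(k_r),\qquad\DD S_Z=-Q^{-d_Z}S_Z.
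\]
Replacing $\alpha$ by $-\alpha$ keeps $Z$ and $S_Z$, and replaces each $\epsilon_i\ne1$ by $1-\epsilon_i$. Now \eqref{shell} follows from \eqref{phi} and \eqref{global}.

Finally, scaling by $\pi$ gives $\Omega(\alpha+1)=Q^{-d}\Omega(\alpha)$. So \eqref{mckay} becomes
\[
M_\bv=\frac1{1-Q^{-d}}\sum_{0\le\alpha<1}\Omega(\alpha),\qquad
M_\bw=\frac1{1-Q^{-d}}\sum_{0\le\alpha<1}\Omega(-\alpha).
\]
These are dual by \eqref{shell}.
\end{proof}

Since $Q^dM_\bv-M_\bw=Q^d\Omega(0)$, the weak duality is exactly the case $\alpha=0$ of \eqref{shell}.

\subsection{Constant representations}
Say that a $k$-variety $B_0$ \emph{has log resolutions} if the following holds for every proper closed subset of $B_0$. There is a proper birational morphism $B\to B_0$ with $B$ smooth, such that the preimage of the subset and the exceptional locus lie in a simple normal crossing divisor. By Cossart and Piltant \cite{CP}, quasi-projective $k$-varieties of dimension at most three have log resolutions.

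\begin{cor}\label{cor:four}
Let $\tau$ be constant with finite masses. If $\PP^{d-1}_k/\Gamma$ has log resolutions, then the strong duality holds. In particular it holds if $d\le4$.
\end{cor}

\begin{proof}
We use a standard construction for torus actions; compare \cite{MN}. Work over $k$ and put $B_0=\PP^{d-1}_k/\Gamma$. By \cite{Dem}, there is a $\QQ$-Cartier $\QQ$-divisor $D$ on $B_0$ with
\[
X_k^*=\Spec_{B_0}\bigoplus_{n\in\ZZ}\cO_{B_0}(\lfloor nD\rfloor).
\]
The divisor of $\omega$ is $\GG_m$-stable, so it does not dominate $B_0$. Choose a log resolution $B\to B_0$ for the union of its image and the support of $D$, with normal crossing divisor $E$. Define $Y_0$ over $B$ by the same formula, using the pullback of $D$.

The natural map $Y_0\to X_k^*$ is equivariant and birational. It is proper, since both schemes are finite over the $\GG_m$-torsors of a Cartier multiple of $D$. Zariski locally, $Y_0$ is \'etale over a normal toric variety, with the preimage of $E$ as a union of toric divisors.

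A regular subdivision of its fan gives a resolution $Y\to Y_0$ with simple normal crossing boundary, which is an isomorphism away from $E$ \cite[(10.4)]{Kat}. The $\GG_m$-action lifts, because it preserves the log structure and acts trivially on the fan. The divisor of $\omega$ lies in the boundary. Base change to $k[[t]]$ and apply Theorem \ref{thm:res}.
\end{proof}

\section{Groups with abelian Sylow subgroups}\label{sec:sylow}

In this section $K=k((t))$ and the Sylow $p$-subgroups of $\Gamma$ are abelian. A module over $\bar k[P]$ is \emph{of cyclic type} if it is a direct sum of modules $\Ind_S^PW$, where the subgroup $S$ acts on $W$ through a cyclic quotient. By Mackey's formula, this property passes to subgroups. Permutation modules are of cyclic type, and so are all modules when $P$ is cyclic.

\begin{thm}\label{thm:sylow}
Let $\tau$ be constant with finite masses. Suppose that a Sylow $p$-subgroup of $\Gamma$ is abelian and that the restriction of $V\otimes\bar k$ to it is of cyclic type. Then the strong duality holds.
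\end{thm}

For example, this covers every representation if $p^2\nmid\sharp\Gamma$. It covers every permutation representation of a subgroup of $S_n$ if $n<p^2$.

\subsection{Counting by ramification jumps}
Let $\cW\subset G_K$ be the wild inertia group, and fix compatible roots $t^{1/n}$ for $p\nmid n$. The group $G_K/\cW$ is topologically generated by a generator $\sigma$ of tame inertia and a Frobenius element $\varphi$ fixing these roots, subject to $\varphi\sigma\varphi^{-1}=\sigma^q$. It has $p$-cohomological dimension one, so it lifts to $G_K$. Fix a lifting.

A homomorphism $\rho:G_{K_r}\to\Gamma$ then consists of $g=\rho(\sigma)$ and $h=\rho(\varphi^r)$ with $hgh^{-1}=g^{q^r}$, together with an equivariant homomorphism $\chi=\rho|_\cW$.

Let $e$ be the prime-to-$p$ part of $\sharp\Gamma$, and define $\zeta$ by $\sigma(t^{1/e})=\zeta t^{1/e}$. A \emph{type} is a triple $\ft=(g,h,P)$, where $g,h\in\Gamma$, $g^e=1$, and $P$ is a $p$-subgroup normalized by $g$ and $h$. Put $\bar\ft=(g^{-1},h^{-1},P)$. The type \emph{occurs at} $r\in\ZZ$ if $hgh^{-1}=g^{q^r}$, with the exponent read modulo $e$. Then $\ft$ occurs at $-r$ exactly when $\bar\ft$ occurs at $r$. The type of $\rho$ is $(g,h,\chi(\cW))$.

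For each subgroup $H\subset\Gamma$, use the upper ramification filtration to define
\[
u_H(\rho)=e\cdot\inf\{x>0\mid\rho(G_K^x)\subset H\},\qquad u(\rho)=(u_H(\rho))_H.
\]
The following proof shows that these numbers are integers.

\begin{prop}\label{prop:count}
There are polynomials $N_\ft(u)\in\ZZ[Q]$ with the following properties.
\begin{enumerate}
\item If $\ft$ occurs at $r\in\NN$, then $N_\ft(u)$ at $Q=q^r$ is the number of $\rho$ of type $\ft$ with $u(\rho)=u$.
\item The series $\sum_uN_\ft(u)X^u$ and $\sum_uN_{\bar\ft}(u)X^u$ are reciprocal.
\end{enumerate}
\end{prop}

The count is an equivariant form of the usual one through local class field theory. Gundlach \cite{Gun} uses that count to prove rationality of multivariate series for abelian groups.

\begin{proof}
Suppose that $\ft$ occurs at $r\in\NN$. Take $F=k'((t^{1/e}))$, with $k'$ finite and so large that $F/K_r$ is Galois and the homomorphism given by $(g,h)$ factors through $G=\Gal(F/K_r)$. Let $U^j=1+\fm_F^j$. Class field theory identifies the equivariant maps $\chi:\cW\to P$ with $\Hom_G(U^1,P)$, and $\chi(G_K^x)=\chi(U^{\lceil ex\rceil})$. We first count all these maps, surjective or not.

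For a finite abelian $p$-group $A$ with an action of $g$, let $\ell_j(A)$ be the multiplicity of the eigenvalue $\zeta^j$ on $\bigoplus_i(p^iA/p^{i+1}A)\otimes\bar k$. If $A$ is an $\FF_p[G]$-module, the trace pairing gives
\[
\Hom_G(U^j/U^{j+1},A)=(A\otimes_{\FF_p}\fm_F^{-j}/\fm_F^{1-j})^G.
\]
Taking invariants under the tame inertia and then applying Galois descent shows that this group has $Q^{\ell_j(A)}$ elements and is exact in $A$. So $U^j/U^{j+1}$ is projective. Lift it to a projective $\ZZ_p[G]$-module $\Lambda_j$ with a map $\Lambda_j\to U^j$. By d\'evissage, $\sharp\Hom_G(\Lambda_j,A)=Q^{\ell_j(A)}$ for every finite $\ZZ_p[G]$-module $A$.

The $p$-th power map sends $U^j/U^{j+1}$ isomorphically onto $U^{pj}/U^{pj+1}$. Hence $\prod_{p\nmid j}\Lambda_j\to U^1$ is an isomorphism of filtered modules, with $p^i\Lambda_j$ in level $p^ij$.

Let $H^\circ$ be the largest subgroup of $H\cap P$ normalized by $g$ and $h$. For $0\le i\le\log_p\sharp P$, put $P_{H,i}=\{y\in P\mid y^{p^i}\in H^\circ\}$. The inequalities $u_H\le a_H$ for all $H$ say that $\chi(\Lambda_j)\subset P_{H,i}$ whenever $a_H/p^i<j$. The number of such $\chi$ is $Q^{\lambda(a)}$, where
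\[
\lambda(a)=\sum_{j\ge1,\ p\nmid j}\ell_j\Bigl(\bigcap_{a_H/p^i<j}P_{H,i}\Bigr)
\]
and the empty intersection is $P$.

This function is defined for every type, independently of $r$. It has the shape required in Lemma \ref{lem:recip}, and passing to $\bar\ft$ replaces $\ell_j$ by $\ell_{-j}$. Multiplication by $\prod_H(1-X_H)$ converts the conditions $u\le a$ into $u=a$. Lemma \ref{lem:recip} therefore proves the proposition without the surjectivity of $\chi$. M\"obius inversion over the subgroups of $P$ normalized by $g$ and $h$ imposes surjectivity, and this poset is the same for $\ft$ and $\bar\ft$.
\end{proof}

\subsection{The functions $\bv$ and $\bw$}

\begin{prop}\label{prop:phi}
Under the hypothesis of Theorem \ref{thm:sylow}, there are quasi-linear functions $\Phi_\ft$, independent of $r$, such that every $\rho$ of type $\ft$ satisfies
\[
\bv(\rho)=\Phi_\ft(u(\rho)),\qquad\bw(\rho)=\Phi_{\bar\ft}(-u(\rho)).
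\]
\end{prop}

For $\ZZ/p^n\ZZ$, the computation in Step 2 is that of Tanno and Yasuda \cite{TaY}. For $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$, see \cite{TvY}.

\begin{proof}
We may work over $\bar k((t))$. Then $\rho$ defines a totally ramified extension $L$ with group $I=P\rtimes\langle g\rangle$.

\emph{Step 1: the summands of $V$.} The module $V\otimes\bar k$ is a summand of the module induced from its restriction to $P$. Hence it is a summand of a sum of modules $\Ind_S^IW$ with
\[
W=\bar k[S/R]/(s-1)^m,\qquad R\subset S\subset P,\qquad S/R=\langle s\rangle,\qquad m\le[S:R].
\]
If $p\mid m$, then $W$ is induced from a subgroup of index $p$. We may thus assume that $p\nmid m$, and also that $R$ is the kernel of $W$.

The module $\Ind_S^PW$ is a quotient of $\bar k[P]$, so it is indecomposable. Its kernel is $R$, and its vertex is $S$ because $p\nmid m$. Its isomorphism class therefore determines $(R,S)$. Let $C\subset\langle g\rangle$ be the stabilizer of this pair, and put $H=SC$. Conjugation extends $W$ to $H$, and
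\[
\Ind_S^IW=\bigoplus_{\psi:C\to\bar k^\times}\Ind_H^I(W\otimes\psi).
\]
Each summand restricts to $P$ as a sum of pairwise non-isomorphic indecomposables, permuted transitively by $g$. So each is indecomposable. By Krull--Schmidt, $V\otimes\bar k$ is a sum of such modules. We use the same decomposition for $\ft$ and $\bar\ft$. By additivity, it suffices to treat $\Ind_H^IW'$ with $W'=W\otimes\psi$.

\emph{Step 2: a formula for $\bv$.} Let $E=L^H$, and let $L^S=L_0\subset\dots\subset L_\kappa=L^R$ be the layers of degree $p$. Let $l_i$ be the jump of $L_{i+1}/L_i$; it is prime to $p$. Choose $y_i\in L_{i+1}$ of normalized valuation $-l_i$ with $s^{p^i}y_i=y_i+1$. For $0\le b<p^\kappa$ with $p$-adic digits $b_i$, put
\[
z_b=\prod_iy_i^{b_i},\qquad\beta_b=-\ord_Ez_b=\frac1{\sharp C}\sum_i\frac{b_il_i}{p^{i+1}}.
\]
The numbers $\sharp C\cdot\beta_b$ are distinct modulo $\ZZ$. So the $z_b$ form a basis of $L_\kappa/L_0$, and the valuation of a linear combination is the least valuation of its terms.

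Put $\delta=s-1$. Then $\delta^b=\prod_i(s^{p^i}-1)^{b_i}$. Applying these factors with $i$ decreasing gives $\delta^bz_b=\prod_ib_i!\ne0$. Consequently
\begin{equation}\label{image}
\delta^b(\cO_{L_\kappa}\cap\ker\delta^{b+1})=\{x\in L_0\mid\ord_Ex\ge\beta_b\}.
\end{equation}

Filter $W'$ by the $H$-submodules $W_b=\ker\delta^{b+1}$, for $0\le b<m$. Let $\psi_b$ be the character of $C$ on the line $W_b/W_{b-1}$. We have
\[
(W_b\otimes\cO_{L_\kappa})^S=\Hom_S(W_b^*,\cO_{L_\kappa})\cong\cO_{L_\kappa}\cap\ker\delta^{b+1},
\]
and the map to $(W_b/W_{b-1})\otimes L_0$ corresponds to $\delta^b$. Thus the graded pieces of $(W'\otimes\cO_{L_\kappa})^S$ are the ideals \eqref{image}, twisted by the $\psi_b$.

Taking $C$-invariants is exact. The nonzero elements of the $E$-line $(\psi_b\otimes L_0)^C$ have their valuations in one coset $\theta_b+\ZZ$, with $\sharp C\cdot\theta_b\in\ZZ$. So $\Xi$ for $W'$ has a triangular basis whose diagonal entries have valuations $\theta_b+\lceil\beta_b-\theta_b\rceil$.

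For a subfield $E'$ of $L$ of degree $n'$, write its discriminant exponent as $n'-1+\sw(E')$. With $n=[I:H]$, Lemma \ref{lem:vw}(2) gives
\begin{equation}\label{vformula}
\bv(\rho)=\frac m2\bigl(n-1+\sw(E)\bigr)+\sum_{b=0}^{m-1}\bigl(\theta_b+\lceil\beta_b-\theta_b\rceil\bigr).
\end{equation}

\emph{Step 3: dependence on $\rho$.} The number $\sw(L^{H'})$ is the Swan conductor of $\CC[I/H']$. It equals $\frac1e\sum_\eta u_{\ker\eta}(\rho)$, where $\eta$ runs over the characters of $P$ in this module, with multiplicity. Transitivity of discriminants gives
\[
(p-1)l_i=\sw(L_{i+1})-p\sw(L_i).
\]
Hence $\sw(E)$ and the $\beta_b$ are linear forms in $u$, and these forms are the same for $\ft$ and $\bar\ft$.

The coset of $\theta_b$ is determined by $\psi_b$ and the character $\vartheta$ of $C$ on $\fm_{L_0}/\fm_{L_0}^2$. The power $\vartheta^{[P:S]}$, which determines $\vartheta$, is the corresponding character for $L^P$. On $L^P$, the element $g$ acts as $\sigma$. So $\theta_b$ depends only on $\ft$, and we can take $-\theta_b$ for $\bar\ft$.

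Define $\Phi_\ft(u)$ by \eqref{vformula}. Since $\lceil x\rceil+\lceil-x\rceil$ is $0$ for integers and $1$ otherwise,
\[
\Phi_\ft(u)+\Phi_{\bar\ft}(-u)=m(n-1)+\sharp\{b\mid\beta_b(u)-\theta_b\notin\ZZ\}.
\]
Take $u=u(\rho)$. Every $b>0$ is counted, because $\sharp C\cdot\beta_b\notin\ZZ$. The index $b=0$ is counted exactly when $\psi_0\ne1$, that is, when $W'^H=0$. The total is $mn-\dim W'^H=\codim(\Ind_H^IW')^I$. By Lemma \ref{lem:vw}(1), this is $\bv(\rho)+\bw(\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sylow}}
Put $|u|=\sum_Hu_H$. For $r\in\ZZ$, sum over all $u$ and all types occurring at $r$ to define
\begin{align*}
R_{\bv,r}(Q,T)&=\frac1{\sharp\Gamma}\sum_{\ft,u}N_\ft(u)\,Q^{-\Phi_\ft(u)}\,T^{|u|},\\
R_{\bw,r}(Q,T)&=\frac1{\sharp\Gamma}\sum_{\ft,u}N_\ft(u)\,Q^{\Phi_{\bar\ft}(-u)}\,T^{|u|}.
\end{align*}
These depend periodically on $r$. By Proposition \ref{prop:count} and Lemma \ref{lem:twist}, they are rational, their denominators are products of factors $1-Q^bT^a$ with $a>0$, and
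\begin{equation}\label{FE}
R_{\bv,-r}(Q^{-1},T^{-1})=R_{\bw,r}(Q,T).
\end{equation}
For $r\in\NN$, Proposition \ref{prop:phi} and monotone convergence show that $R_{\bv,r}(q^r,T)$ tends to $M_\bv(r)$ as $T$ increases to $1$. The same holds for $\bw$.

It remains to exclude a pole along $T=1$. Fix a residue class of $r$ modulo the period. Write either function as $A/((1-T)^nB)$, where $A$ and $B$ are polynomial in $T$ and $B(Q,1)$ is a nonzero constant times a product of factors $1-Q^b$ with $b\ne0$. If $n>0$, finiteness of the masses forces $A(q^r,1)=0$ for infinitely many $r$. Then $1-T$ divides $A$, and we can lower $n$. So we may assume $n=0$.

Thus $M_\bv(r)=R_{\bv,r}(q^r,1)$ and $M_\bw(r)=R_{\bw,r}(q^r,1)$ are admissible. Equation \eqref{FE} at $T=1$ is the strong duality.\qed

\section{Examples}\label{sec:ex}

\subsection{Wreath products}
Mass formulas for wreath products go back to Kedlaya \cite{Ked} and Wood \cite{Woo}. Their use of generating series also applies to the duality.

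\begin{prop}\label{prop:wreath}
Let $\tau$ be constant and satisfy the strong duality, with $(d,p)\ne(1,2)$. Then the representation $\tau_n$ of $\Gamma\wr S_n$ on $V^{\oplus n}$ has finite masses and satisfies the strong duality.
\end{prop}

\begin{proof}
A $\Gamma\wr S_n$-torsor is an \'etale algebra of degree $n$ with a $\Gamma$-torsor over it. Put
\[
A_e(r)=\sum_E\frac{Q^{-d\sw(E)/2}}{\sharp\operatorname{Aut}(E/K_r)},
\]
summed over the isomorphism classes of totally ramified separable extensions $E/K_r$ of degree $e$. An extension of $K_r$ with residue degree $f$ is $k$-isomorphic to $K_{fr}$. So the exponential formula and Lemma \ref{lem:vw}(2) give
\[
\sum_{n\ge0}M_\bv^{\tau_n}(r)z^n=\exp\Bigl(\sum_{e,f\ge1}\frac{z^{ef}}f\,Q^{-df(e-1)/2}A_e(fr)\,M_\bv^\tau(fr)\Bigr).
\]
The same holds for $\bw$, with $Q^{df(e-1)/2}$ in place of its inverse. It suffices to show that $\DD A_e=A_e$.

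If $p\nmid e$, then $A_e=1$. If $p\mid e$, Krasner's formula \cite{Kra} says that the extensions with $\sw(E)=c$ have weighted number $(Q-1)Q^{\lfloor c/p\rfloor}$ for $c>0$ prime to $p$, and that no other values occur. With $x=Q^{-d/2}$ we have $Qx^p<1$, and
\[
A_e=(Q-1)\frac{x+\dots+x^{p-1}}{1-Qx^p}.
\]
This is self-dual.
\end{proof}

For trivial $\Gamma$, this gives the strong duality for every symmetric product of $\AA^d_k$ with $d\ge2$. The case $d=2$ is the example of Bhargava's formula in \cite{WY}.

\subsection{Characteristic zero}

\begin{thm}\label{thm:zero}
Let $K$ have characteristic zero, and let $\tau$ be faithful modulo $\pi$. The following are equivalent:
\begin{enumerate}
\item $p\nmid\sharp\Gamma$;
\item every $\tau^{\oplus m}$ satisfies the strong duality;
\item infinitely many $\tau^{\oplus m}$ satisfy the weak duality.
\end{enumerate}
In particular, if $p\mid\sharp\Gamma$, then the scheme $X^*$ of $\tau^{\oplus m}$ has no ESWL resolution for large $m$.
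\end{thm}

\begin{proof}
The tame case \cite[Section 5.1]{WY} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. The masses are finite sums, so the last assertion will follow from Theorem \ref{thm:res}. Assume (3).

If $L$ is the field cut out by $\rho$, the trace pairing shows that its different kills $\cO_L^d/\cO_L\Xi$. The different has valuation at most $1+\ord\sharp\Gamma$. Hence, for all $r$, the values of $d-\bv$ and $\bw$ lie in one finite set $B$. We take $B$ stable under $b\mapsto d-b$. The left side of \eqref{weak} for $\tau^{\oplus m}$ is
\[
E_m=\frac1{\sharp\Gamma}\sum_\rho\bigl(Q^{m(d-\bv(\rho))}-Q^{m\bw(\rho)}\bigr)=\sum_{b\in B}\gamma_b(r)Q^{mb}.
\]
Only those $\rho$ with $\Xi\ne\Xi^+$ contribute, and they satisfy $\bw<d-\bv\le d$.

The weak duality says that $E_m=-Q^{md}\DD E_m$. For any $\sharp B$ distinct values of $m$, the generalized Vandermonde determinant $\det(Q^{mb})$ has no zero in $\RR_{>0}\setminus\{1\}$. So (3) implies that the $\gamma_b$ are admissible and that $\gamma_b=-\DD\gamma_{d-b}$.

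Clearly $\gamma_b=0$ for $b>d$. If $\bv(\rho)=0$, then inertia acts trivially on $V/\pi V$, so $\rho$ is unramified. The unramified $\rho$ have $\bv=\bw=0$ and total weight one. Thus $\gamma_d=1$. It follows that $\gamma_b=0$ for $b<0$, and $\gamma_0=-1$.

Let $b$ be the least value of $\bw$ on the contributing $\rho$. Then $-\gamma_b$ is the total weight of those attaining it. We conclude that no ramified $\rho$ has both $\Xi\ne\Xi^+$ and $\bw\le0$.

Suppose now that $g\in\Gamma$ has order $p$. By class field theory there is a cyclic extension $L/K$ of degree $p$ with ramification jump one. Let $\rho$ identify its group with $\langle g\rangle$, and let $\varpi$ be a uniformizer of $L$. The different is $\fm_L^{2p-2}$, so the traces of $\fm_L$ and $\fm_L^2$ are $(\pi)$ and $(\pi^2)$. Hence the trace of $\varpi$ is not in $\pi\fm_L$, and $\varpi$ freely generates $\fm_L$ over $\cO_K[\langle g\rangle]$.

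Therefore $V\otimes\fm_L$ is a free module over this group ring. This gives $\Xi/\Xi^+=(V/\pi V)^g\ne0$. It also shows that the columns of
\[
\Theta=\sum_{i=0}^{p-1}g^i(\varpi)\,\tau(g)^i
\]
form a basis of $\Xi^+$. The eigenvalues of $\Theta$ are sums $\sum_i\zeta^ig^i(\varpi)$ with $\zeta^p=1$. In $\ZZ[\zeta][\langle g\rangle]$ we have
\[
\sum_i(\zeta g)^i\equiv\bigl((\zeta-1)g+(g-1)\bigr)^{p-1}\pmod p.
\]
Both $\zeta-1$ and $g-1$ raise valuations by at least $1/p$. So every eigenvalue has valuation at least one, and $\bw(\rho)=d-\ord\det\Theta\le0$. This is a contradiction.
\end{proof}

\subsection{Igusa's integrals}
Let $K=k((t))$, and let $f\in k[y_1,\dots,y_{b_0}]$ be a nonconstant form. Regard $Z_f(s)=\int_{\cO^{b_0}}|f|^s$ as a function of $r$. The functional equation of Denef and Meuser \cite{DM}, proved by them using a resolution with good reduction, is
\begin{equation}\label{DMeq}
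\DD Z_f(s)=Q^{-s\deg f}Z_f(s).
\end{equation}
Without resolution, even rationality in $Q^{-s}$ is recorded as open in \cite{Ngu}.

\begin{thm}\label{thm:igusa}
Suppose $k\ne\FF_p$. For every $f$ and every sufficiently large integer $s$, there is a constant representation of an elementary abelian $p$-group, with no pseudo-reflections and with finite masses, for which the following are equivalent:
\begin{enumerate}
\item the weak duality holds;
\item the strong duality holds;
\item $Z_f(s)$ is admissible and satisfies \eqref{DMeq}.
\end{enumerate}
\end{thm}

Let $B(y)$ be an $a\times n$ matrix of linear forms over $k$ in $b$ variables. Let $\gamma\in\Gamma=\FF_p^n$ act on $\AA^a\times\AA^b$ by $(x,y)\mapsto(x-B(y)\gamma,y)$. A superscript $(p)$ denotes the entrywise $p$-th power. For $y\in\cO^b$, let $\Lambda(y)\subset\cO^n$ be the smallest submodule that contains the rows of $B(y)$ and is stable under $\lambda\mapsto\lambda^{(p)}$.

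\begin{lem}\label{lem:integral}
If $\Lambda(y)$ has rank $n$ for $y\ne0$, then $M_\bv=\int_{\cO^b}[\cO^n:\Lambda(y)]^{p-1}\,dy$.
\end{lem}

\begin{proof}
Given $\rho$, choose $\xi\in(K^{\mathrm{sep}})^n$ with $\sigma\xi=\xi+\rho(\sigma)$ for all $\sigma\in G_{K_r}$. Put
\[
\Lambda_\rho=\{\lambda\in\cO^n\mid\lambda\xi\in K_r+\bar\cO\}.
\]
This module is stable under $(p)$, because $\lambda^{(p)}\xi=(\lambda\xi)^p-\lambda^{(p)}(\xi^{(p)}-\xi)$. The projection $\Xi\to\cO^b$ has kernel $\cO^a$ and image $\{y\mid\Lambda(y)\subset\Lambda_\rho\}$. So this image has measure $Q^{-\bv(\rho)}$. By Fubini's theorem, it remains to count the $\rho$ with $\Lambda(y)\subset\Lambda_\rho$ for fixed $y\ne0$.

Let the rows of a matrix $S$ be a basis of $\Lambda(y)$, and write $S^{(p)}=AS$ with $A$ integral. The additive map $\wp(x)=x^{(p)}-Ax$ is finite of degree $p^n$ over $\cO$. It is \'etale over $K_r$, with kernel $S\Gamma$. Hence $\Hom(G_{K_r},\Gamma)=K_r^n/\wp K_r^n$.

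Our condition says that $\sigma x=x+S\rho(\sigma)$ has an integral solution $x$. It therefore defines the subgroup $\cO^n/\wp\cO^n$. By change of variables, this subgroup has order $p^n/|\det A|=p^n[\cO^n:\Lambda(y)]^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:igusa}]
\emph{Step 1: the representation.} Put $\ell=p-1$ and $D=\ell\deg f-1$, and choose $\theta\in k\setminus\FF_p$. Write $y=(y',z)$, where $y'$ denotes the variables of $f$ and $z=(z_1,\dots,z_m)$. Thus $b=b_0+m$.

Let $\kappa(y')$ be a column of length $n$. Its entries are the monomials of degree $D$ in $y'$, their multiples by $\theta$, and any number of zeros. For the rows of $B$, take a $k$-basis of the rows $\lambda$ of linear forms with $\lambda\kappa\in(f^\ell,z_1,\dots,z_m)$.

Let $y\in\cO^b$ be primitive, that is, nonzero modulo $t$. Let $\Lambda_0$ be the row span of $B(y)$, and put $e=\min(\ell\ord f(y'),\ord z_1,\dots,\ord z_m)$. If $z$ is primitive, then $\Lambda_0=\cO^n$ and $e=0$. Otherwise some coordinate of $y'$, say $y_1$, is a unit. The linear relations among the entries of $\kappa$ then reduce every basis vector to a multiple of the one indexed by $y_1^D$. They therefore span $\ker\kappa$, and
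\[
\Lambda_0=\{\lambda\in\cO^n\mid\ord(\lambda\kappa)\ge e\}.
\]
Since $\theta^p\ne\theta$, the vectors $\kappa$ and $\kappa^{(p)}$ are independent modulo $t$. So $\ker\kappa+\ker\kappa^{(p)}=\cO^n$. In both cases we obtain $\Lambda(t^iy)=t^i\Lambda_0+t^{pi}\cO^n$ for $i\ge0$. This has colength $ni+\min(e,\ell i)$.

The same description shows that, for $0\ne y\in\bar k^b$, the kernel of $B(y)$ is zero or is spanned by $\kappa(y')$. It contains no nonzero vector of $\FF_p^n$. Hence every nontrivial element of $\Gamma$ has fixed locus $y=0$, of codimension $b$.

By Lemma \ref{lem:vw}(1), $M_\bw-1=Q^b(M_\bv-1)$. For admissible masses this gives $\DD\Delta=-Q^b\Delta$. Since $d>b$, equation \eqref{delta} shows that (1) and (2) are equivalent. Both say that $M_\bv$ is admissible and
\begin{equation}\label{cond}
\DD(M_\bv-1)=Q^b(M_\bv-1).
\end{equation}

\emph{Step 2: the mass.} Put $c=b-\ell n$. For large $s$, choose $n$ among its $p$ smallest permitted values, and then $m$, so that
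\[
s=c+\ell(m-\ell)=b_0+pm-\ell n-\ell^2.
\]
This is possible because $\ell$ is prime to $p$. For large $s$ we have $c>0$ and $b\ge2$.

Let $\beta_i$ be the measure of the primitive $y'$ with $\ord f(y')\ge i$, and put $\Sigma=\sum_{i\ge1}\beta_iQ^{-si}$. For $j\ge1$, the primitive $y$ with $e\ge j$ have measure $Q^{-mj}\beta_{\lceil j/\ell\rceil}$. Lemma \ref{lem:integral} gives
\begin{align*}
M_\bv&=\sum_{i\ge0}Q^{-ci}\Bigl(1-Q^{-b}+(1-Q^{-\ell})\sum_{j=1}^{\ell i}Q^{(\ell-m)j}\beta_{\lceil j/\ell\rceil}\Bigr)\\
&=1+\frac{Q^{-c}-Q^{-b}}{1-Q^{-c}}+H\,\Sigma,\qquad
H=\frac{1-Q^{-\ell}}{1-Q^{-c}}\sum_{j=0}^{\ell-1}Q^{(m-\ell)j}.
\end{align*}
This is finite. The operator $\DD$ multiplies the middle term by $Q^b$. The function $H$ is a unit among admissible functions, and $\DD H=Q^{m-s}H$. So (2) is equivalent to the admissibility of $\Sigma$ together with $\DD\Sigma=Q^{b_0+s}\Sigma$. Finally,
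\[
Z_f(s)=\frac{1-Q^{-b_0}+(1-Q^s)\Sigma}{1-Q^{-b_0-s\deg f}},
\]
and this shows that (3) is equivalent to the same condition.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:res} shows that the failure of either duality rules out an ESWL resolution. By Theorem \ref{thm:zero}, failure is the rule for wild groups in characteristic zero.

For constant representations, the general statement is implied by log resolution in characteristic $p$, and it implies the functional equation \eqref{DMeq} at large integers. Theorem \ref{thm:igusa} also shows that removing the cyclic type hypothesis from Theorem \ref{thm:sylow} would already prove that functional equation. We do not know whether permutation representations with non-abelian Sylow subgroups can all be treated by direct counting. Nor do we know which non-constant representations over $k[[t]]$ satisfy the strong duality.

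\end{document}
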